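\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\setlist{itemsep=0pt,topsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathbb P}
\newcommand{\cc}{\mathfrak c}

\title{Partitioning triples of countable ordinals:\\ all order types below $\omega^\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1956, Erd\H os and Rado proved that every red/blue coloring of the triples of an uncountable set of reals has a red set of order type $\omega+m$, for any given finite $m$, or a blue set of size $4$. Out of their work grew the conjecture that $\omega_1\to(\alpha,n)^3$ for all $\alpha<\omega_1$ and $n<\omega$. Milner and Prikry reached $\alpha=\omega\cdot2+1$ for $n=4$ in 1991, and Jones did so for all $n$ in 2018, leaving $\omega_1\to(\omega\cdot2+2,4)^3$ as the first open case.

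We settle this case, and in fact prove the conjecture for every $\alpha<\omega^\omega$ and every $n$. The same holds with any uncountable set of reals in place of $\omega_1$.
\end{abstract}

\section{Introduction}

Ramsey's theorem provides an infinite monochromatic set in every finite coloring of the $k$-subsets of an infinite set. When the ground set is linearly ordered, one can ask how large the order type of such a set can be made. For pairs, Baumgartner and Hajnal \cite{BH} showed that every finite coloring of $[\omega_1]^2$ has monochromatic sets of all countable order types. For triples the corresponding statement already fails at $\omega+2$ (Example~\ref{ex:unbalanced}), so one asks for much less in one of the two colors.

Given a linear order $P$, we write $P\to(\alpha,n)^3$ if every red/blue coloring of $[P]^3$ has a red set of order type $\alpha$ or a blue set of size $n$. Here a set is red (blue) if all of its triples are.

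\subsection{Countable ordinals}

The following conjecture goes back to Erd\H os and Rado \cite{ER}; see \cite{HL,J18}. The case $n=4$ is included in Chung's collection of Erd\H os's problems \cite{Ch}.

\begin{conjecture}\label{conj}
$\omega_1\to(\alpha,n)^3$ for all $\alpha<\omega_1$ and $n<\omega$.
\end{conjecture}

For $n=4$, Milner and Prikry proved it first for $\alpha<\omega\cdot2$ \cite{MP86} and then for $\alpha=\omega\cdot2+1$ \cite{MP91}. Jones extended these two results to all $n$ in \cite{J07} and \cite{J18}. To the best of our knowledge no larger order type has been obtained, even for $n=4$. In particular the following has remained open.

\begin{problem}[see \cite{HL,J18}]\label{prob}
Does $\omega_1\to(\omega\cdot2+2,4)^3$ hold?
\end{problem}

Our main result gives a positive answer. It also covers $\omega\cdot3$, $\omega^2$ and every finite power of $\omega$.

\begin{theorem}\label{thm:ord}
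$\omega_1\to(\alpha,n)^3$ for all $\alpha<\omega^\omega$ and $n<\omega$.
\end{theorem}

We do not resolve Conjecture~\ref{conj} for $\alpha\ge\omega^\omega$.

\subsection{Sets of reals}

Erd\H os and Rado \cite{ER} proved that $R\to(\omega+m,4)^3$ for every uncountable $R\subseteq\mathbb R$ and $m<\omega$. Results of Jones \cite{J08} on partial orders improve this to $(\omega\cdot2+1,4)^3$ and $(\omega+m,n)^3$. We go as far for the reals as for $\omega_1$.

\begin{theorem}\label{thm:real}
$R\to(\alpha,n)^3$ for every uncountable $R\subseteq\mathbb R$, every $\alpha<\omega^\omega$ and every $n<\omega$.
\end{theorem}

Both theorems follow at once from the next one, which we prove in ZFC.

\begin{theorem}\label{thm:main}
Let $k\ge1$ and $n\ge3$ be integers and let $r:\omega_1\to\mathbb R$ be injective. Every red/blue coloring of $[\omega_1]^3$ without a blue set of size $n$ has a red set of order type $\omega^k$ on which $r$ is increasing.
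\end{theorem}

\subsection{Overview}

Our starting point is the strategy by which Corsten, DeBiasio and McKenney \cite[Sections 3 and 4]{CDM} find dense monochromatic subgraphs of $K_{\mathbb N}$. They pass to the vertex-coloring induced by an ultrafilter, iterate until the pigeonhole principle makes a color repeat, and then build an embedding in finite pieces, each piece being chosen from a large set.

We use this strategy to embed an infinitely branching tree of finite height. The difficulty is that the color of a triple of leaves may depend on the order in which their three branches were built, just as in the half graph coloring of \cite{CDM}. Some of these orders cannot occur simultaneously on all triples of an $n$-set, so nothing prevents them from being blue. We remove enough of this dependence in two steps. Repeating colors along iterated ultrafilters (Lemma~\ref{lem:rank}) makes several consecutive steps of the middle branch equivalent to one. Generic filters (Lemma~\ref{lem:seq}) hide the exact place where the last two branches separate.

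Several other ingredients are borrowed. Assuming Martin's axiom and then removing it by absoluteness is the method of \cite{BH}, which was applied to triples in \cite{MP86,J07}. Trees of elementary submodels carrying ultrafilters, with a Ramsey argument on their levels, were used for pairs by Schipperus \cite{Sch}. Classifying finite sequences by how they interleave goes back to Specker \cite{Sp}; see also Larson \cite{La}.

Section~\ref{sec:ex} contains two examples. In Section~\ref{sec:pat} we state a canonization result, Proposition~\ref{prop:can}, and deduce Theorem~\ref{thm:main} from it. Sections~\ref{sec:uf} and~\ref{sec:nodes} develop the tools for its proof, which is given in Section~\ref{sec:embed}. Section~\ref{sec:end} lists open problems.

\subsection{Notation}

We code the colors by $0$ and $1$. We regard a coloring $c$ of $[\omega_1]^3$ as a symmetric function of three variables, with value $0$ when two of them coincide.

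Finite subsets of $\omega$ are identified with their increasing enumerations. For finite sequences, $s|j$ is the initial segment of length $j$, and $s\wedge t$ is the longest common initial segment. If neither of $s,t$ extends the other and $s$ is lexicographically smaller, we say that $s$ is \emph{to the left of} $t$ and write $s<t$. For $s\subseteq\omega$ and $m<\omega$, the set $s\cap m$ consists of the entries of $s$ smaller than $m$.

\section{Examples}\label{sec:ex}

Both examples are well known. The first explains the asymmetry in Conjecture~\ref{conj}.

\begin{example}\label{ex:unbalanced}
Some coloring of $[\omega_1]^3$ has no red set of type $\omega+2$ and no blue set of type $\omega+1$.
\end{example}

\begin{proof}
Fix injections $e_w:w\to\omega$, and color $a<b<w$ red exactly when $e_w(a)<e_w(b)$. The last point of a red set of type $\omega+2$ would give an increasing map from $\omega+1$ to $\omega$. The last point of a blue set of type $\omega+1$ would give an infinite decreasing sequence in $\omega$.
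\end{proof}

The second shows how the order in which points are chosen can be used against us.

\begin{example}
For every countable ordinal $\beta$, some coloring of $[\beta]^3$ has no red set of type $\omega+1$ and no blue set of size $4$.
\end{example}

\begin{proof}
Fix an injection $e:\beta\to\omega$, and color $a<b<w$ blue exactly when $e(b)>\max\{e(a),e(w)\}$. The first three and the last three points of a $4$-set cannot both be blue triples. In a set of type $\omega+1$, the two endpoints form a blue triple with all but finitely many other points.
\end{proof}

\section{Patterns}\label{sec:pat}

Fix a positive integer $D$. A family of $D$-subsets of $\omega$ is \emph{separated} if $x\cap y=x\wedge y$ for any two of its members.

\begin{definition}\label{def:pat}
Let $x<y<z$ be separated, and put $l=|x\wedge y|$ and $l'=|y\wedge z|$. Call the elements of $y\setminus(x\cup z)$ \emph{private}, and let
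\[
I=\{|x\cap m|:m\text{ is private}\},\qquad \sigma=x|\min I,\qquad \pi=y\cap\max\sigma .
\]
Note that $l<\min I$. The \emph{pattern} of $(x,y,z)$ is defined as follows.
\begin{enumerate}
\item If $l'<l$, it is the \emph{left pattern} $(l',l;I)$.
\item If $l'\ge l$, then $\pi$ is an initial segment of $y\wedge z$. In increasing order, the elements of $(\sigma\cup\pi)\setminus(x\wedge y)$ form $2s+1$ runs for some $s\ge0$, taken alternately from $\sigma$ and $\pi$ and starting with $\sigma$. Let $a_j$ and $b_j$ be the lengths reached by $\sigma$ and $\pi$ at the end of their respective $j$th runs. The pattern is the \emph{right pattern} $(l,a_1,b_1,\dots,a_s,b_s;I)$.
\end{enumerate}
The \emph{levels} of a pattern are the integers occurring in it, including the elements of $I$.
\end{definition}

Thus a pattern ignores the entries of $z\setminus y$, and it ignores how many private entries lie in each occupied gap of $x$. A right pattern also ignores $l'$.

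\begin{proposition}\label{prop:can}
Assume Martin's axiom and $\cc>\aleph_1$. Let $c:[\omega_1]^3\to\{0,1\}$, let $r:\omega_1\to\mathbb R$ be injective, and let $D\ge1$. There are an infinite $A\subseteq\omega$ and points $p_x\in\omega_1$, $x\in[A]^D$, such that
\begin{enumerate}
\item if $x<y$, then $p_x<p_y$ and $r(p_x)<r(p_y)$;
\item for separated $x<y<z$, the color $c(p_x,p_y,p_z)$ depends only on the pattern of $(x,y,z)$.
\end{enumerate}
\end{proposition}

We postpone the proof and first derive the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c$ be the given coloring. Enumerate the ordinal $\omega^k$ as $\{\alpha_i:i<\omega\}$. Consider the tree of finite sequences $(w_0,\dots,w_{j-1})$ in $\omega_1$ whose range is red and for which $\alpha_i\mapsto w_i$ and $\alpha_i\mapsto r(w_i)$ are increasing. The required set exists if and only if this tree has an infinite branch. If it has none, then it has an ordinal rank function, and so it has none in any forcing extension. Martin's axiom and $\cc>\aleph_1$ can be forced while preserving $\omega_1$ \cite{Ku}, so we may assume that they hold.

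Choose $D$ large in terms of $k$ and $n$, and apply Proposition~\ref{prop:can}. This gives a color to each pattern; any pattern which does not occur is declared red. Call two patterns \emph{similar} if one is carried to the other by an increasing bijection between their sets of levels, with $D$ corresponding only to $D$. The number of similarity classes having at most $k$ levels other than $D$ is bounded in terms of $k$. So by the finite Ramsey theorem there is $L\subseteq\{0,\dots,D-1\}$ of size $nk$ with the following property: similar patterns with all levels in $L\cup\{D\}$, at most $k$ of them in $L$, have the same color.

In the constructions below, \emph{extending} a set always means appending elements of $A$ larger than all those used so far. The resulting families are therefore separated.

Take $l_1<\dots<l_k$ in $L$ and put $l_{k+1}=D$. Start with one set of size $l_1$. In $\omega$ steps, give every constructed set of size $l_j$, $j\le k$, infinitely many extensions of size $l_{j+1}$, making one extension per step. The $D$-sets obtained have lexicographic order type $\omega^k$, and all their patterns have levels among $l_1,\dots,l_{k+1}$. If these patterns are all red we are done. So suppose that one of them, $P$, is blue. We construct $x_1<\dots<x_n$ all of whose triples have patterns similar to $P$ with levels in $L\cup\{D\}$. This gives a blue set of size $n$, a contradiction.

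\medskip\noindent\textbf{Case 1} ($P$ is a right pattern).
Split $L$ into consecutive $k$-sets $L_1<\dots<L_n$. For each $i$ choose a pattern
\[
P_i=(l^i,a^i_1,b^i_1,\dots,a^i_s,b^i_s;I^i),\qquad I^i=\{d^i_1<\dots<d^i_t\},
\]
similar to $P$ and with levels in $L_i\cup\{D\}$. We keep an auxiliary set, the \emph{trunk}, which is initially empty.
\begin{enumerate}[(1)]
\item For $i=1,\dots,n$ do the following. Extend the trunk to length $l^i$ and let $x_i$ start as a copy of it. For $j=1,\dots,s$, extend $x_i$ to length $a^i_j$ and then the trunk to length $b^i_j$. Then extend $x_i$ to length $d^i_1$.
\item For $j=2,\dots,t$, extend $x_1,\dots,x_n$, in this order, to lengths $d^1_j,\dots,d^n_j$.
\item Extend $x_n,\dots,x_1$, in this order, to length $D$ if they are not yet that long.
\end{enumerate}
Let $h<i<j$. Then $|x_h\wedge x_i|=l^h<l^i=|x_i\wedge x_j|$. The lengths of $x_h$ at the moments when $x_i$ receives private entries are exactly $d^h_1,\dots,d^h_t$. The sets $\sigma$ and $\pi$ are $x_h$ and the trunk as they stand after round $h$ of (1). So $(x_h,x_i,x_j)$ has pattern $P_h$.

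\medskip\noindent\textbf{Case 2} ($P=(l',l;I)$ is a left pattern).
Split $L$ into consecutive $k$-sets $L_n<\dots<L_1$. Let $(l^i;I^i)$ be an order-preserving copy of $(l;I)$ in $L_i\cup\{D\}$, with $D\in I^i$ exactly when $D\in I$.
\begin{enumerate}[(1)]
\item For $i=n,\dots,2$ do the following. Extend the trunk to length $l^i$ and let $x_i$ start as a copy of it. For each $d\in I^i\setminus\{D\}$ in increasing order, extend the trunk to length $d$ and then $x_i$ by one entry. At this point $|x_i|<D$. If $D\notin I$, extend $x_i$ to length $D$.
\item Extend the trunk to length $D$ and call it $x_1$.
\item If $D\in I$, extend $x_2,\dots,x_n$, in this order, to length $D$.
\end{enumerate}
Let $h<i<j$. Then $|x_i\wedge x_j|=l^j<l^i=|x_h\wedge x_i|$. The lengths of $x_h$ at the moments when $x_i$ receives private entries form the set $I^i$. So the pattern is $(l^j,l^i;I^i)$, which is similar to $P$.
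\end{proof}

It remains to prove Proposition~\ref{prop:can}. Until the end of Section~\ref{sec:embed} we fix $c$, $r$ and $D$, and assume Martin's axiom and $\cc>\aleph_1$.

\section{Ultrafilters and elementary submodels}\label{sec:uf}

If $V$ is an ultrafilter and $f$ has finite range, $\lim_Vf$ denotes the value which $f$ takes on a member of $V$. If ultrafilters $V_v$ are given for $V$-most $v$, then $\int V_v\,dV(v)$ is the ultrafilter of those sets which belong to $V_v$ for $V$-most $v$. For an ultrafilter $V$ on $S$, we write $B\in V$ also when $B\cap S\in V$.

We use three standard consequences of our assumption; see \cite{Ku,Bl}.

\begin{fact}\label{fact:MA}~
\begin{enumerate}
\item Given $\aleph_1$ dense subsets of a countable partial order, every element belongs to a filter meeting all of them.
\item Given $\aleph_1$ subsets of a countable set with all finite intersections infinite, some infinite set is contained in each of them up to finitely many elements.
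\item There is a nonprincipal ultrafilter $\U$ on $\omega$ such that, given $\aleph_1$ members of $\U$, some member of $\U$ is contained in each of them up to finitely many elements.
\end{enumerate}
\end{fact}

Fix such a $\U$. Fix also a large regular $\chi$ and a well-order of $H(\chi)$, to which the word ``least'' will refer. Let $(M_\delta)_{\delta<\omega_1}$ be a continuous increasing chain of countable elementary submodels of $H(\chi)$ with this well-order, such that $c,r,\U\in M_0$ and $(M_\gamma)_{\gamma\le\delta}\in M_{\delta+1}$. Countable elements of $M_\delta$ are subsets of $M_\delta$. In particular $M_\delta\cap\omega_1$ is an ordinal, and a set in $M_\delta$ which has an element outside $M_\delta$ is uncountable.

Let $\PP_\delta$ consist of the uncountable subsets of $\omega_1$ that belong to $M_\delta$, ordered by inclusion. A filter $G\subseteq\PP_\delta$ is \emph{complete} if it contains a member of each countable cover of $\omega_1$ that belongs to $M_\delta$. In that case, for $F:\omega_1\to\{0,1\}$ in $M_\delta$, we write $F(G)$ for the unique $i$ with $F^{-1}(i)\in G$. The next lemma says that $G$ behaves like a point of $\omega_1$ with respect to $\U$-limits.

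\begin{lemma}\label{lem:commute}
Let $G\subseteq\PP_\delta$ be complete, let $(F_k)_{k<\omega}\in M_\delta$ be a sequence of functions $\omega_1\to\{0,1\}$, and let $F$ be its pointwise $\U$-limit. Then $F_k(G)=F(G)$ for $\U$-most $k$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:MA}(iii) there is $B\in\U$ such that, for each $w$, we have $F_k(w)=F(w)$ for all but finitely many $k\in B$. By elementarity we may take $B\in M_\delta$. The sets
\[
Z_j=\{w:F_k(w)=F(w)\text{ for all }k\in B\text{ with }k\ge j\}
\]
cover $\omega_1$, so one of them is in $G$.
\end{proof}

\section{Induced colorings}\label{sec:nodes}

\subsection{Nodes}

We define sets $N_0,\dots,N_{D+1}$ of \emph{nodes}. Each node $u$ has an \emph{index} $\delta(u)$, with $1\le\delta(u)<\omega_1$, and $N_t^{<\delta}$ is the set of nodes in $N_t$ of index below $\delta$. Each $u\in N_t$ also has a downward directed family $\B(u)$ of subsets of $N_t^{<\delta(u)}$. A property holds \emph{near $u$} if it holds throughout some member of $\B(u)$. For rational $q$, put $Y_{<q}=\{w:r(w)<q\}$ and $Y_{>q}=\{w:r(w)>q\}$.

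The definition is by recursion on the index $\delta$. Let $K_\delta$ be the least elementary submodel of $H(\cc^+)$ of size $\aleph_1$ which includes $\omega_1$ and has among its elements $c$, $r$, $M_\delta\cap H(\cc^+)$, and the sets $N_t^{<\delta}$ with their assignments $u\mapsto\B(u)$. A filter $G\subseteq\PP_\delta$ is \emph{generic} if it meets every dense subset of $\PP_\delta$ belonging to $K_\delta$. Generic filters are complete, because an uncountable set has uncountable intersection with some member of any countable cover.

\begin{itemize}
\item The nodes of index $\delta$ in $N_0$ are the triples $u=(\delta,G,p)\in M_{\delta+1}$ such that $G\subseteq\PP_\delta$ is generic, $p\in\omega_1\setminus M_\delta$, and $Y_{<q}\in G$ for some rational $q<r(p)$. We write $G(u)=G$ and $p(u)=p$, and say that $u$ \emph{lies in} $Y$ if $p\in Y$ and $Y\in G$. The members of $\B(u)$ are the sets
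\[
\{v\in N_0:\gamma<\delta(v)<\delta\text{ and $v$ lies in every member of }\mathcal Y\},
\]
where $\gamma<\delta$ and $\mathcal Y\subseteq G$ is finite.

\item The nodes of index $\delta$ in $N_{t+1}$ are the pairs $(u,V)\in M_{\delta+1}$ such that $u\in N_t$ has index $\delta$ and $V\supseteq\B(u)$ is an ultrafilter on $N_t^{<\delta}$. The members of $\B(u,V)$ are the sets
\[
B^*=\{(v,W)\in N_{t+1}:v\in B\text{ and }B\in W\},
\]
where $B\subseteq N_t^{<\delta}$ and $B\in V$.
\end{itemize}

Each $N_t^{<\delta}$ is countable. The construction below $\delta$ is definable from $c,r,D$ and $(M_\gamma)_{\gamma\le\delta}$, so it belongs to $M_{\delta+1}$, as does $K_\delta$. Directly from the definitions,
\begin{equation}\label{eq:open}
\text{if } v\in B\in\B(u), \text{ then all nodes near $v$ belong to $B$.}
\end{equation}

Through the projections $(u,V)\mapsto u$, we regard any function or property on $N_t$ as one on $N_s$ for all $s\ge t$. This applies to $G(u)$, to $p(u)$ and to lying in $Y$. A property which holds near $u$ also holds near $(u,V)$, since $\B(u)\subseteq V$.

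A coloring $f:N_t\to\{0,1\}$ \emph{induces} the coloring $f'$ of $N_{t+1}$ given by $f'(u,V)=\lim_Vf$. Considering $B^*$, where $B$ is the color class belonging to $V$, we get the following.

\begin{fact}\label{fact:near}
If $f:N_t\to\{0,1\}$ and $u\in N_s$ with $s>t$, then $f(v)=f'(v)=f'(u)$ for all $v$ near $u$.
\end{fact}

This is useful only if there are nodes near $u$. Say that $u$ has \emph{rank at least $\xi$} if, for all $\eta<\xi$, every member of $\B(u)$ contains a node of rank at least $\eta$. By induction, the rank of a node is at most its index.

\begin{lemma}\label{lem:rank}
For every $t\le D+1$, the ranks of the nodes in $N_t$ are unbounded in $\omega_1$.
\end{lemma}

\begin{proof}
Let $\delta\ge1$ and $Y\in\PP_\delta$. Choose a rational $q$ such that $Y\cap Y_{<q}$ and $Y\cap Y_{>q}$ are both uncountable. By Fact~\ref{fact:MA}(i) the first set belongs to a generic filter, and the second has a point outside $M_\delta$. So by elementarity some node of index $\delta$ in $N_0$ lies in $Y$. It follows by induction on $\xi$ that a node of $N_0$ whose index is a multiple of $\omega^\xi$ has rank at least $\xi$. This proves the case $t=0$.

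For the step from $t$ to $t+1$, call an ultrafilter $V$ on $N_t^{<\delta}$ \emph{$\xi$-deep} if, for all $B\in V$ and $\eta<\xi$, the set $B^*$ contains a node of rank at least $\eta$. We prove the following by induction on $\xi$, for all $\rho$ simultaneously.
\begin{quote}
If $u\in N_t$ has index $\delta$ and rank at least $\rho+\omega^\xi$, then there is a $\xi$-deep ultrafilter $V\supseteq\B(u)$ on $N_t^{<\delta}$ such that $V$-most nodes have rank at least $\rho$.
\end{quote}
Since $\rho,\xi\le\delta$, the least such $V$ belongs to $M_{\delta+1}$. Then $(u,V)$ is a node of rank at least $\xi$, so the statement implies the lemma.

For $\xi=0$ we only need that each member of $\B(u)$ contains a node of rank at least $\rho$. For limit $\xi$, choose $\xi_k$ increasing to $\xi$ with corresponding ultrafilters $V_k$, and take $\int V_k\,d\U(k)$.

Now let $\xi=\eta+1$ and put $\rho_j=\rho+\omega^\eta\cdot j$. For $j\ge1$ and $v\in N_t$ of rank at least $\rho_j$, let $V_v^{j,j-1}$ be the least ultrafilter given by the induction hypothesis for $v$, $\rho_{j-1}$ and $\eta$. For $0\le i<j-1$ define recursively
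\[
V_v^{j,i}=\int V_w^{j-1,i}\,dV_v^{j,j-1}(w).
\]
The ultrafilter $V_v^{j,i}$ concentrates on nodes of rank at least $\rho_i$, and it includes $\B(v)$ by \eqref{eq:open}. It is $\eta$-deep, because each of its members belongs to an $\eta$-deep ultrafilter. It is definable from parameters in $M_{\delta(v)+1}$. Hence $(v,V_v^{j,i})$ is a node of rank at least $\eta$. Moreover,
\begin{equation}\label{eq:assoc}
V_v^{j,h}=\int V_w^{i,h}\,dV_v^{j,i}(w)\qquad(h<i<j).
\end{equation}

For $B\in\B(u)$ and a finite coloring $f$ of $N_t^{<\delta}$, let $Q(B,f)$ be the set of nodes $(w,W)\in N_{t+1}$ of rank at least $\eta$ such that $w\in B$, $w$ has rank at least $\rho$, and $f(w)=\lim_Wf$. We claim that $Q(B,f)\ne\emptyset$. Take $j$ greater than the number of colors, and $v\in B$ of rank at least $\rho_j$. By the pigeonhole principle there are $h<i<j$ such that $f$ has the same limit along $V_v^{j,h}$ and $V_v^{j,i}$. By \eqref{eq:assoc}, we have $(w,V_w^{i,h})\in Q(B,f)$ for $V_v^{j,i}$-most $w$.

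Finitely many colorings have a common finite refinement, so some ultrafilter $\mathcal W$ contains all the sets $Q(B,f)$. Let $V$ be its image under $(w,W)\mapsto w$. Then $V$ includes $\B(u)$ and concentrates on nodes of rank at least $\rho$. If $C\in V$, taking $f$ to be the indicator of $C$ shows that $C^*\in\mathcal W$. So $V$ is $(\eta+1)$-deep.
\end{proof}

\subsection{Convergent sequences}

A \emph{tower of height $0$} is a countable ordinal. A \emph{tower of height $t+1$} is an ultrafilter, possibly principal, on a countable set of towers of height $t$. A tower will describe the future steps of the first of three branches.

For a tower $X$ of height $t\le D$ and $w\in\omega_1$, we define a coloring $\varphi(X,\cdot,w)$ of $N_t$. If $t=0$, let $\varphi(X,u,w)=c(X,p(u),w)$. If $t\ge1$, let
\[
\psi(X,u,w)=\lim_{X}\varphi(\cdot,u,w)\quad(u\in N_{t-1}),\qquad \varphi(X,\cdot,w)=\psi(X,\cdot,w)'.
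\]
For $t\ge1$ we also define colorings of $N_t$ and $N_{t+1}$ by
\[
\theta(X,u)=\varphi(X,u,p(u)),\qquad \Theta(X,\cdot)=\theta(X,\cdot)'.
\]
From now on all nodes are taken from $N_{D+1}$, where all of these colorings are defined. The functions $\varphi(X,u,\cdot)$ and $\psi(X,u,\cdot)$ are definable from $X$, $u$ and $c$. So if $X,u\in M_\delta$, they can be evaluated at any complete filter in $\PP_\delta$.

\begin{lemma}\label{lem:seq}
Let $h<\omega$, let $u$ have rank at least $h+2$, and put $\delta=\delta(u)$ and $G=G(u)$. There are nodes $u_0,u_1,\dots$ of rank at least $h$ and index below $\delta$ with the following properties, where $X$ ranges over the towers in $M_\delta$ of heights $1,\dots,D$.
\begin{enumerate}
\item $\delta(u_k)$ converges to $\delta$, and for each $Y\in G$, the node $u_k$ lies in $Y$ for all large $k$.
\item For each $X$ and $w\in\omega_1$, for all large $k$,
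\[\psi(X,u_k,w)=\varphi(X,u_k,w)=\varphi(X,u,w).\]
\item For each $X$, for all large $k$,
\[\psi(X,u_k,G)=\varphi(X,u_k,G)=\Theta(X,u_k)=\Theta(X,u).\]
\item For each $k$ there is a rational $q$ such that $u_k$ lies in $Y_{<q}$ and $Y_{>q}\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $u$ has positive rank, $\delta$ is a limit ordinal. Items (i)--(iii) impose $\aleph_1$ requirements, including $\delta(u_k)>\gamma$ for each $\gamma<\delta$. By Fact~\ref{fact:MA}(ii), it suffices to meet any finitely many of them with one node of rank at least $h$ which satisfies (iv).

So fix $\gamma<\delta$ and finite sets $\mathcal Y\subseteq G$, $Z\subseteq\omega_1$ and $\mathcal X$ of towers. Increasing $\gamma$, we may assume that $\mathcal X\subseteq M_\gamma$. Put $i_X=\Theta(X,u)$. Let $E$ be the set of nodes $v$ with $\gamma<\delta(v)<\delta$ which lie in all members of $\mathcal Y$ and satisfy
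\[
\psi(X,v,w)=\varphi(X,v,w)=\varphi(X,u,w),\qquad \theta(X,v)=\Theta(X,v)=i_X
\]
for all $X\in\mathcal X$ and $w\in Z$. By Fact~\ref{fact:near}, $E$ contains all nodes near $u$, and all nodes near any of its own members. Apart from parameters in $K_\delta$, the definition of $E$ uses only finitely many values in $\{0,1\}$. Hence $E\in K_\delta$.

Call $(v,q)$ \emph{suitable} if $v\in E$ has rank at least $h$ and lies in $Y_{<q}$. For such a pair let
\[
Y(v,q)=\{w\in Y_{>q}:\psi(X,v,w)=\varphi(X,v,w)=i_X\text{ for all }X\in\mathcal X\}.
\]
We need a suitable pair with $Y(v,q)\in G$. Let $\mathcal D\in K_\delta$ be the set of $Y\in\PP_\delta$ such that either no member of $E$ of rank at least $h+1$ lies in $Y$, or $Y\subseteq Y(v,q)$ for some suitable pair.

To see that $\mathcal D$ is dense, let $Y\in\PP_\delta\setminus\mathcal D$, and take $v_0\in E$ of rank at least $h+1$ lying in $Y$. Put $w=p(v_0)$, and choose $q<r(w)$ with $Y_{<q}\in G(v_0)$. For $X\in\mathcal X$ we have $\varphi(X,v_0,w)=\theta(X,v_0)=i_X$. So by Fact~\ref{fact:near}, all $v$ near $v_0$ belong to $E$, lie in $Y_{<q}$, and satisfy $\psi(X,v,w)=\varphi(X,v,w)=i_X$ for all $X\in\mathcal X$. Pick such a $v$ of rank at least $h$. The set $Y\cap Y(v,q)$ belongs to $M_{\delta(v_0)}$ and contains $w\notin M_{\delta(v_0)}$. It is therefore uncountable, and so belongs to $\mathcal D$.

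By genericity there is $Y\in G\cap\mathcal D$. Since $u$ has rank at least $h+2$, some member of $E$ of rank at least $h+1$ lies in $Y$. So the second alternative holds, as required.
\end{proof}

\section{Embedding a tree}\label{sec:embed}

In this section we prove Proposition~\ref{prop:can}.

\subsection{A tree of nodes}

By Lemma~\ref{lem:rank} there is a node $u_\emptyset$ of rank at least $2D$. Suppose $u_\sigma$ has been defined, where $\sigma$ is a sequence of natural numbers of length less than $D$. Let $(u_{\sigma^\frown k})_{k<\omega}$ be the least sequence given by Lemma~\ref{lem:seq} for $u_\sigma$ and $h=2(D-|\sigma|-1)$. We write $\delta_\sigma$, $G_\sigma$ and $p_\sigma$ for the index, filter and point of $u_\sigma$. For $\sigma\ne\emptyset$, let $q_\sigma$ be a rational as in Lemma~\ref{lem:seq}(iv). Because we always chose the least sequence, the \emph{subtree at $\sigma$}, that is, the family $(u_{\sigma^\frown\tau})_\tau$, belongs to $M_{\delta_\sigma+1}$.

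For $|\sigma|\le j\le D$, define an ultrafilter $\U_{\sigma,j}$ on the extensions of $\sigma$ of length $j$. It is principal if $j=|\sigma|$, and otherwise $\U_{\sigma,j}=\int\U_{\sigma^\frown k,j}\,d\U(k)$.

For $I\subseteq\{1,\dots,D\}$ put $m(I)=\min(I\cup\{D\})$, and for $I\neq\emptyset$ put $I^-=I\setminus\{\min I\}$. When $|\sigma|=m(I)$, we define a tower $X(\sigma,I)\in M_{\delta_\sigma+1}$ of height $|I|$. Let $X(\sigma,\emptyset)=p_\sigma$. For $I\ne\emptyset$, let $X(\sigma,I)$ be the image of $\U_{\sigma,m(I^-)}$ under $\sigma'\mapsto X(\sigma',I^-)$.

For $|\sigma|\le m(I)$, any $\tau$, and $l<m(I)$, define functions on $\omega_1$ by
\[
F_{\sigma,\tau,I}(w)=\lim_{\sigma'}\varphi(X(\sigma',I),u_\tau,w),\qquad
H_{\sigma,l,I}(w)=\lim_{\sigma'}\varphi(X(\sigma',I),u_{\sigma'|l},w),
\]
both limits being along $\U_{\sigma,m(I)}$. If $I\ne\emptyset$ and $|\sigma|=\min I$, then
\begin{equation}\label{eq:F}
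F_{\sigma,\tau,I}=\varphi(X(\sigma,I),u_\tau,\cdot),\qquad F_{\sigma,\tau,I^-}=\psi(X(\sigma,I),u_\tau,\cdot).
\end{equation}
We have the following identities, with pointwise limits along $\U$.
\begin{enumerate}[(a)]
\item If $|\sigma|<m(I)$, then $F_{\sigma,\tau,I}=\lim_kF_{\sigma^\frown k,\tau,I}$ and $H_{\sigma,l,I}=\lim_kH_{\sigma^\frown k,l,I}$.
\item If $I\neq\emptyset$, $|\sigma|=\min I$, $|\tau|<D$ and $\delta_\sigma<\delta_\tau$, then
\[F_{\sigma,\tau,I}=\lim_kF_{\sigma,\tau^\frown k,I}=\lim_kF_{\sigma,\tau^\frown k,I^-}.\]
\end{enumerate}
Here (a) holds by definition, and (b) follows from \eqref{eq:F} and Lemma~\ref{lem:seq}(ii).

Finally, for $F:\omega_1\to\{0,1\}$ in $M_{\delta_\rho}$, put $F[\rho]=F(G_\rho)$ if $|\rho|<D$, and $F[\rho]=F(p_\rho)$ if $|\rho|=D$.

\subsection{The embedding}

We construct a map $e:[\omega]^{\le D}\to\omega^{\le D}$ one value at a time, starting from $e(\emptyset)=\emptyset$. The nonempty sets $s$ are treated in order of increasing maximum, with ties broken arbitrarily. When we reach $s$, call the finitely many previous values of $e$ \emph{old}, and let $\nu=e(s\setminus\{\max s\})$. We put $e(s)=\nu^\frown k$, where $k$ satisfies the following.
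\begin{enumerate}[(R1)]
\item If $\sigma$ is old and $\delta_\sigma<\delta_\nu$, then $\delta_\sigma<\delta_{\nu^\frown k}$.
\item Let $F$ be one of the functions $F_{\sigma,\tau,I}$ or $H_{\sigma,l,I}$, or the indicator of $Y_{<q_\sigma}$, with $\sigma,\tau$ old. If $F\in M_{\delta_\nu}$, then $F\in M_{\delta_{\nu^\frown k}}$ and $F[\nu^\frown k]=F[\nu]$.
\item Let $F=\lim_jF_j$ be an instance of (a) or (b), with $\sigma,\tau$ old, in which $\nu$ is the sequence being extended. If $\rho$ is old and $(F_j)_{j<\omega}\in M_{\delta_\rho}$, then $F_k[\rho]=F[\rho]$.
\item If $\sigma$ is old, $\delta_\sigma<\delta_\nu$, $I\neq\emptyset$ and $|\sigma|=\min I$, then for $X=X(\sigma,I)$,
\[F_{\sigma,\nu^\frown k,I}[\nu]=F_{\sigma,\nu^\frown k,I^-}[\nu]=\Theta(X,u_{\nu^\frown k})=\Theta(X,u_\nu).\]
\end{enumerate}
These are finitely many requirements, and each holds for $\U$-most $k$. For (R1) and (R2) this follows from Lemma~\ref{lem:seq}(i) and the continuity of the chain of models. For (R3) it follows from Lemma~\ref{lem:commute} if $|\rho|<D$, and is immediate if $|\rho|=D$. For (R4) it follows from Lemma~\ref{lem:seq}(iii) and \eqref{eq:F}.

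From now on we identify $s$ with $e(s)$. We claim that
\begin{equation}\label{eq:order}
\delta_s<\delta_t\quad\text{if $s$ properly extends $t$ or is to the left of $t$.}
\end{equation}
The first case is clear. In the second, let $s_0$ and $t_0$ be the initial segments of $s$ and $t$ of length $|s\wedge t|+1$. Then $s_0$ is treated before $t_0$, and $\delta_{s_0}<\delta_{s\wedge t}$. Applying (R1) along the path from $s\wedge t$ to $t$ gives $\delta_s\le\delta_{s_0}<\delta_t$.

\begin{lemma}\label{lem:color}
Let $x<y<z$ be separated $D$-sets, let $l,l',I,\sigma,\pi$ be as in Definition~\ref{def:pat}, and put $X=X(\sigma,I)$. Then
\[
c(p_x,p_y,p_z)=
\begin{cases}
\varphi(X,u_{\sigma|l},G_{\sigma|l'})&\text{if }l'<l,\\
\Theta(X,u_\pi)&\text{if }l'\ge l.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $i$ be the value on the right. Reveal the elements of $x\cup y\cup z$ in increasing order, and let $x',y',z'$ be the parts of $x,y,z$ revealed so far. As the triple is separated, each step produces exactly one new initial segment. All the earlier ones were old when it was embedded.

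Put $I_1=I$ and $I_{j+1}=I_j^-$. Just after a private element is revealed, $|x'|=\min I_j$ for some $j$. We show that at each such moment
\begin{equation}\label{eq:inv}
F_{x',y',I_j}[z']=F_{x',y',I_{j+1}}[z']=i.
\end{equation}
Consider the first private element. When it is revealed, $x'=\sigma$ and $j=1$.

\medskip\noindent\textbf{Case 1} ($l'\ge l$).
The entries of $y\setminus\pi$ are revealed after all of $\sigma$. By \eqref{eq:order}, every initial segment of $y$ from $\pi$ to $y\wedge z$ has index greater than $\delta_\sigma$. So repeated use of (R4) gives $\Theta(X,u_{y\wedge z})=i$. The first private element extends $y\wedge z$, and at that moment $z'=y\wedge z$ because $y<z$. One more use of (R4) gives \eqref{eq:inv}.

\medskip\noindent\textbf{Case 2} ($l'<l$).
Put $\mu=y\wedge z=\sigma|l'$ and $\sigma_0=\sigma|(l'+1)$. We claim that $H_{x',l,I}[z']=H_{x',l,I}[\mu]$ from the moment when $x'$ becomes $\sigma_0$ until the first private element appears. Initially $z'=\mu$. The functions and sequences of functions involved are determined by the subtree at $\sigma_0$, so by \eqref{eq:order} they belong to $M_{\delta_{z'}}$ and to $M_{\delta_\mu}$. Therefore a step of $x'$ preserves both values by (R3) and (a), and a step of $z'$ preserves them by (R2). This proves the claim.

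Just before the first private element appears, we have $y'=\sigma|l$ and
\[H_{x',l,I}=F_{\sigma,y',I}=\varphi(X,u_{\sigma|l},\cdot).\]
Thus $F_{\sigma,y',I}[z']=i$. Since $\delta_\sigma<\delta_{y'}<\delta_{z'}$, (R3) and (b) give \eqref{eq:inv}.

\medskip
From now on $\delta_{x'}<\delta_{y'}<\delta_{z'}$ by \eqref{eq:order}. So (R2) and (R3) apply at every step, and steps of $z'$ change none of the values under consideration. Suppose \eqref{eq:inv} holds and another private element is still to come. If $x'$ does not grow before it, apply (R3) and (b) to $F_{x',y',I_j}$. Otherwise $x'$ grows to length $\min I_{j+1}$. During these steps $F_{x',y',I_{j+1}}[z']$ remains equal to $i$ by (R3) and (a), and we then apply (R3) and (b) to this function. In both cases \eqref{eq:inv} holds again.

After the last private element, $y'=y$ and $I_{j+1}=\emptyset$. The remaining steps preserve $F_{x',y,\emptyset}[z']$, by (R2), (R3) and (a). Hence $i=F_{x,y,\emptyset}[z]=c(p_x,p_y,p_z)$.
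\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:can}]
Let $x<y$ be $D$-sets. By \eqref{eq:order} we have $p_x\in M_{\delta_x+1}\subseteq M_{\delta_y}$, while $p_y\notin M_{\delta_y}$. So $p_x<p_y$. Next let $s$ be the initial segment of $x$ of length $|x\wedge y|+1$, and let $F$ be the indicator of $Y_{<q_s}$. By Lemma~\ref{lem:seq}(iv), $F[s]=1$ and $F[x\wedge y]=0$. Then (R2) gives $F[x]=1$ and $F[y]=0$, so $r(p_x)<q_s\le r(p_y)$. This proves (i) for any choice of $A$.

For a fixed left pattern, Lemma~\ref{lem:color} shows that the color is a function of the set $\sigma$. For a fixed right pattern it is a function of $(\sigma,\pi)$, and this pair can be recovered from $\sigma\cup\pi$ and the pattern. In each case the pattern determines the size of the relevant set. There are finitely many patterns, so Ramsey's theorem gives an infinite $A\subseteq\omega$ on which all these functions are constant. This proves (ii).
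\end{proof}

\section{Conclusion and open problems}\label{sec:end}

\subsection{Larger order types}

Our proof fixes the height $D$ at the outset. This bounds the number of times two branches can alternate, and hence the number of induced colorings we need. For order type $\omega^\omega$ there is no such bound, and the first remaining case of Conjecture~\ref{conj} is the following.

\begin{problem}
Does $\omega_1\to(\omega^\omega,4)^3$ hold?
\end{problem}

\subsection{Partial orders}

The results of Jones \cite{J08} apply to every partial order $P$ with $P\to(\omega)^1_\omega$, meaning that every coloring of $P$ with countably many colors has a monochromatic chain of type $\omega$.

\begin{problem}
Does every such $P$ satisfy $P\to(\alpha,n)^3$ for all $\alpha<\omega^\omega$ and $n<\omega$, where both homogeneous sets are required to be chains?
\end{problem}

\begin{thebibliography}{99}

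\bibitem{BH} J. Baumgartner and A. Hajnal, A proof (involving Martin's axiom) of a partition relation, \emph{Fund. Math.} 78 (1973), 193--203.

\bibitem{Bl} A. Blass, Combinatorial cardinal characteristics of the continuum, in \emph{Handbook of Set Theory}, Springer, 2010.

\bibitem{Ch} F. R. K. Chung, Open problems of Paul Erd\H os in graph theory, \emph{J. Graph Theory} 25 (1997), 3--36.

\bibitem{CDM} J. Corsten, L. DeBiasio and P. McKenney, Density of monochromatic infinite subgraphs II, arXiv:2007.14277.

\bibitem{ER} P. Erd\H os and R. Rado, A partition calculus in set theory, \emph{Bull. Amer. Math. Soc.} 62 (1956), 427--489.

\bibitem{HL} A. Hajnal and J. A. Larson, Partition relations, in \emph{Handbook of Set Theory}, Springer, 2010.

\bibitem{J07} A. L. Jones, More on partitioning triples of countable ordinals, \emph{Proc. Amer. Math. Soc.} 135 (2007).

\bibitem{J08} A. L. Jones, Partitioning triples and partially ordered sets, \emph{Proc. Amer. Math. Soc.} 136 (2008).

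\bibitem{J18} A. L. Jones, Even more on partitioning triples of countable ordinals, \emph{Proc. Amer. Math. Soc.} 146 (2018).

\bibitem{Ku} K. Kunen, \emph{Set Theory: An Introduction to Independence Proofs}, North-Holland, 1980.

\bibitem{La} J. A. Larson, A short proof of a partition theorem for the ordinal $\omega^\omega$, \emph{Ann. Math. Logic} 6 (1973), 129--145.

\bibitem{MP86} E. C. Milner and K. Prikry, A partition theorem for triples, \emph{Proc. Amer. Math. Soc.} 97 (1986), 488--494.

\bibitem{MP91} E. C. Milner and K. Prikry, A partition relation for triples using a model of Todor\v cevi\'c, \emph{Discrete Math.} 95 (1991), 183--191.

\bibitem{Sch} R. Schipperus, The topological Baumgartner--Hajnal theorem, \emph{Trans. Amer. Math. Soc.} 364 (2012).

\bibitem{Sp} E. Specker, Teilmengen von Mengen mit Relationen, \emph{Comment. Math. Helv.} 31 (1957), 302--314.

\end{thebibliography}
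\end{document}
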